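\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage{hyperref}

\newcommand{\antidom}{\mathop{\sim}}
\newcommand{\TRA}{\ensuremath{\mathbb{TRA}}\xspace}
\newcommand{\BRA}{\ensuremath{\mathbb{BRA}}\xspace}
\newcommand{\FO}{\textrm{\upshape FO}\xspace}
\newcommand{\MSO}{\textrm{\upshape MSO}\xspace}
\newcommand{\GSO}{\textrm{\upshape GSO}\xspace}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\claimhead}[1]{\medskip\par\noindent\textbf{Claim #1:}}
\newcommand{\claimproof}[1]{\medskip\par\emph{Proof of Claim #1:}}

\begin{document}

\title[An arity hierarchy for function-preserving operations]{An arity
hierarchy for the function-preserving fragment of Tarski's relation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
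Bogaerts, ten Cate, McLean and Van den Bussche proved that the
function-preserving fragment of Tarski's relation algebra cannot be generated
by finitely many function-preserving operations definable in guarded
second-order logic. We remove the definability assumption and weaken finiteness
to bounded arity. For every $k\geq 1$, all function-preserving operations of
arity at most $k$, together with any finitely many others, fail to define some
function-preserving term of arity $k+1$. The same holds for total functions.
The range is exact: the unary function-preserving terms are generated by
finitely many monadic second-order operations, though not by finitely many
first-order ones. We also answer two questions of these authors. The
homomorphism-safe total-function-preserving fragment is not finitely generated,
and their characterisation of the forward function-preserving operations
remains true over finite structures.
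\end{abstract}

\maketitle

\section{Introduction}

Tarski's relation algebra (\TRA) builds binary relations from given ones by
means of the Boolean operations, composition, inverse and the identity. Its
terms have the expressive power of first-order logic with three variables
\cite{TG87}. When the given relations are partial functions, as they are for
deterministic programs, one is interested in the terms whose value is again a
partial function. These make up the \emph{function-preserving fragment} of
\TRA. It is natural to look for a small stock of operations on partial
functions from which all such terms can be assembled.

Bogaerts, ten Cate, McLean and Van den Bussche ruled out a large class of
candidates. Below, \GSO is guarded second-order logic, and $\BRA(\Ops)$ is the
algebra of terms over a set $\Ops$ of operations.

\begin{thmC}[{\cite[Theorem 4.1]{BCMV24}}]\label{thm:known}
If $\Ops$ consists of finitely many \GSO-definable function-preserving
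operations, then $\BRA(\Ops)$ fails to define some function-preserving
\TRA-term, already on finite structures of partial functions.
\end{thmC}

This leaves two possibilities. A finite generating set might exist in a
stronger logic, for instance one that can count. Or there might be an infinite
generating set of bounded arity, such as the set of all binary
function-preserving operations. We exclude both, and determine exactly which
arities are needed.

\begin{thm}\label{thm:classification}
Let $n\geq 1$ and $k\geq 0$. Both in general and in the finite, the following
are equivalent:
\begin{enumerate}
\item There is a set $\Ops$ of function-preserving operations, all but finitely
many of arity at most $k$, such that every $n$-ary function-preserving
\TRA-term is term definable in $\BRA(\Ops)$.
\item $n\leq\max(k,1)$.
\end{enumerate}
\end{thm}

The operations in $\Ops$ need not be definable in any logic, or even
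computable.

\paragraph{Contributions}
Our results are as follows.
\begin{itemize}
\item The function-preserving fragment has no generating set of \emph{bounded
arity}, and terms of arity $k+1$ already escape the operations of arity $k$.
The same holds for the total-function-preserving fragment and for its
homomorphism-safe part. The last result answers \cite[Question~4.5]{BCMV24}
(Section~\ref{sec:arity}).
\item The \emph{unary} function-preserving terms are generated by finitely many
monadic second-order operations, but not by finitely many first-order ones. The
proof of the latter also shows that the injective-function-preserving fragment
is not finitely generated (Section~\ref{sec:unary}).
\item The \emph{forward} function-preserving first-order operations are
generated by composition, antidomain, intersection and preferential union
\emph{in the finite}. This answers \cite[Question~5.3]{BCMV24}
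(Section~\ref{sec:forward}).
\end{itemize}

\paragraph{Related Work}
The closest work is \cite{BCMV24}. We take two ideas from its proof of
Theorem~\ref{thm:known}: encoding a relation by auxiliary nodes with outgoing
functions, and tripling nodes so that few partial functions are invariant under
automorphisms. That proof goes on to use a composition lemma for \GSO. We
instead count the possible actions of an operation on the invariant functions,
and we use point configurations in general position to hide information from
any $k$ of the $k+1$ inputs.

Ten Cate and Kapp\'e \cite{CK25} showed that the deterministic fragment of
Kleene algebra with tests is not generated by finitely many regular control
flow operations. Their result concerns a language with iteration and without
inverse, and it restricts the generators. B\"orner and P\"oschel \cite{BP91}
studied finite generation over one fixed finite base set. Arity hierarchies are
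known for generalised quantifiers \cite{Hel96,DHP25}. There, arity refers to
the width of the tuples in a relation, whereas here all relations are binary
and arity is the number of arguments.

Van Benthem, ten Cate and Yang \cite{BCY26} proved that the bisimulation safety
theorem holds in the finite, and that the preservation theorem for generated
subframes does not. Our proof in Section~\ref{sec:forward} realises existential
formulas by adjoining fresh elements. This device is familiar from quantifier
elimination for existentially closed structures \cite{Win75,Jer20}. Passing to
finite extensions that are saturated enough for a given formula is also the
strategy of Rossman's homomorphism preservation theorem \cite{Ros08}.

\section{Preliminaries}

We follow the terminology of \cite{BCMV24}. All structures are non-empty. We
write \FO and \MSO for first-order and monadic second-order logic. Every
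\MSO-formula is a \GSO-formula.

\paragraph{Operations and terms}
An \emph{operation of arity $n$} assigns to each structure $A$ with $n$ binary
relations a binary relation $O(A)$ on $\dom(A)$. The only requirement is that
every isomorphism $A\cong B$ carries $O(A)$ to $O(B)$. The terms of
$\BRA(\Ops)$ are formed from relation symbols using the operations in $\Ops$,
and a term is $n$-ary if its relation symbols come from a fixed list of $n$. An
operation is \emph{term definable} in $\BRA(\Ops)$ over a class of structures
if it agrees with some term on that class. A set of operations is
\emph{finitely generated} if all its members are term definable from finitely
many of them. The phrase \emph{in the finite} restricts all notions to finite
structures.

\paragraph{Tarski's relation algebra}
The basic operations of \TRA are $\id$, $\emptyset$, complement $-$,
intersection $\cap$, inverse $^\smile$, and composition, where
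$R\circ S=\{(x,z)\mid\exists y\,(R(x,y)\wedge S(y,z))\}$. They define union,
difference, the full relation $\top$, and
\begin{align*}
\antidom R&=\{(x,x)\mid\neg\exists y\,R(x,y)\} &&\text{(antidomain)},\\
R\sqcup S&=R\cup((\antidom R)\circ S) &&\text{(preferential union)}.
\end{align*}
We write $R^m$ for $m$-fold composition, with $R^0=\id$. A subset of $\id$ is a
\emph{subidentity}. On subidentities, $\antidom$ and $\cap$ act as Boolean
complement and meet. Note that $\emptyset=(\antidom R)\circ R$ and
$\id=\antidom\emptyset$. If a finite union of relations is a partial function,
then it equals their preferential union.

\paragraph{Preservation properties}
An operation is \emph{function preserving} if its value is a partial function
whenever all its arguments are. \emph{Total-function preserving} and
\emph{injective-function preserving} are defined in the same way, using total
functions and injective partial functions. An operation $O$ is
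\emph{homomorphism safe} if every homomorphism $A\to B$ maps $O(A)$ into
$O(B)$. Terms built from $\id,\circ,{^\smile},\cap,\cup$ are homomorphism safe.

If $A$ is a structure of partial functions, then $A_\bot$ is the structure of
total functions obtained by adding an element $\bot$, fixed by every function,
and letting $\bot$ replace all undefined values.

\section{The function-preserving fragment has no generating set of bounded
arity}\label{sec:arity}

The following is our main result.

\begin{thm}\label{thm:main}
Let $k\geq 1$, and let $\Ops$ be a set of function-preserving operations, all
but finitely many of which have arity at most $k$. Then some $(k+1)$-ary
function-preserving \TRA-term $t$ is not term definable in $\BRA(\Ops)$, even
over finite structures of partial functions. Moreover, $t$ can be chosen
homomorphism safe and total-function preserving.
\end{thm}

The proof applies the operations in $\Ops$ to finite structures only, so it is
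enough that they preserve functions in the finite. We need many configurations
of $k+1$ points that become indistinguishable when any one point is removed.
For a tuple $p=(p_0,\dots,p_k)$ in an abelian group and a word
$w=i_1\cdots i_m$ over $\{1,\dots,k\}$, put
$\sigma(w,p)=p_{i_1}+\dots+p_{i_m}$.

\begin{lem}\label{lem:configurations}
For all $k,N\geq 1$ there are a finite abelian group $G$, tuples
$p^1,\dots,p^N\in G^{k+1}$, and non-empty words $w_1,\dots,w_N$ over
$\{1,\dots,k\}$ such that:
\begin{enumerate}
\item Each $p^d$ has pairwise distinct entries, and $p^d_0=0$.
\item For all $d,d'$ and all $j\in\{0,\dots,k\}$, there are an automorphism
$\lambda$ of $G$ and an element $c\in G$ with $\lambda(p^d_i)+c=p^{d'}_i$ for
all $i\neq j$.
\item $\sigma(w_d,p^d)=0$, and $\sigma(w_d,p^{d'})\neq 0$ whenever $d<d'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=1$, take $G=\mathbb{Z}/2^N\mathbb{Z}$ and $p^d=(0,2^{N-d})$, and let
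$w_d$ have length $2^d$. Item~1 is clear, a translation witnesses item~2, and
item~3 holds because $p^d_1$ has order $2^d$.

For $k\geq 2$, choose a prime $q>kN$. Let $G$ be a vector space over
$\mathbb{F}_q$ with basis $b_1,\dots,b_{k-1}$, and put $b=b_1+\dots+b_{k-1}$.
Define
\[ p^d=(0,b_1,\dots,b_{k-1},-db). \]
The first $k$ entries are affinely independent. Hence, up to a scalar, the only
affine dependency among the entries is
\[ p^d_k+d\,(p^d_1+\dots+p^d_{k-1})-(1+(k-1)d)\,p^d_0=0. \]
Since $q>kN$, none of its coefficients vanishes. Any $k$ of the entries
therefore form an affine basis of $G$. This gives item~1. It also gives item~2,
since any two ordered affine bases are related by an affine bijection. Finally,
let $w_d$ consist of the letter $k$ and $d$ copies of each of
$1,\dots,k-1$. Then $\sigma(w_d,p^{d'})=(d-d')b$, which gives item~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
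A \emph{name} is a pair $(\alpha,\beta)$ of symbols, with
$\alpha\in\{\emptyset,\id,f_0,\dots,f_k\}$ and $\beta\in\{\emptyset,\id\}$. Let
$X$ be the set of names, and let $O_1,\dots,O_s$ be the members of $\Ops$ of
arity greater than $k$, with arities $r_1,\dots,r_s$. Choose
\[ N>\prod_{i=1}^{s}|X|^{|X|^{r_i}}, \]
and apply Lemma~\ref{lem:configurations} to $k$ and $N$.

For $p\in\{p^1,\dots,p^N\}$ we define a structure $A(p)$ over
$f_0,\dots,f_k$. Write $[3]=\{1,2,3\}$. The domain is the disjoint union of the
set $V=G\times[3]$ of \emph{normal nodes} and the set
$W=G\times[3]^{k+1}\times[3]$ of \emph{auxiliary nodes}. Each $f_i$ is
undefined on $V$, and on $W$ it is given by
\[ f_i(g,\bar x,y)=(g+p_i,\,x_i),\qquad\text{where }\bar x=(x_0,\dots,x_k). \]
In $A(p)$, a name $\xi=(\alpha,\beta)$ denotes the partial function $\xi^p$
that agrees with $\alpha$ on $W$ and with $\beta$ on $V$. Distinct names denote
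distinct functions. Each $\xi^p$ is invariant under all automorphisms of
$A(p)$.

\claimhead{1} Every partial function that is invariant under all automorphisms
of $A(p)$ is denoted by a name.

\claimproof{1}
The following maps are automorphisms:
\begin{enumerate}
\item[(a)] adding a fixed element of $G$ to the first component of every node;
\item[(b)] for $h\in G$ and a permutation $\pi$ of $[3]$, applying $\pi$ to the
second component of the normal nodes in $\{h\}\times[3]$, and to $x_i$ in every
auxiliary node $(g,\bar x,y)$ with $g+p_i=h$;
\item[(c)] permuting the three auxiliary nodes that share a given $g$ and
$\bar x$.
\end{enumerate}
They act transitively on $V$. They also act transitively on $W$: the elements
$g+p_i$ are distinct, so (b) can adjust each $x_i$ separately.

Suppose that an invariant partial function sends $a$ to $b$. Then every
automorphism fixing $a$ fixes $b$. Let $F$ consist of $a$ and those $f_i(a)$
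that are defined, and suppose $b\notin F$. If $b\in W$, then a transposition of
type~(c) moves $b$ and fixes $a$. If $b=(h,x)\in V$, note that $F$ has at most
one element in $\{h\}\times[3]$. So there is $x'\neq x$ with $(h,x')\notin F$,
and the map of type~(b) for $h$ and the transposition $(x\,x')$ moves $b$ and
fixes $a$. Both cases are contradictory, so $b\in F$.

By transitivity, the function is thus one of
$\emptyset,\id,f_0,\dots,f_k$ on $W$, and one of $\emptyset,\id$ on $V$. This
proves Claim~1.

\medskip
Let $O\in\Ops$ have arity $r$. Its value on $\xi_1^p,\dots,\xi_r^p$ is a
partial function, and is invariant under the automorphisms of $A(p)$. By
Claim~1, therefore, $O$ induces a map $O^p\colon X^r\to X$.

\claimhead{2} If $r\leq k$, then $O^p=O^{p'}$ for all
$p,p'\in\{p^1,\dots,p^N\}$.

\claimproof{2}
Let $\eta=O^p(\xi_1,\dots,\xi_r)$. A name mentions at most one of the $k+1$
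function symbols, so some $f_j$ is mentioned in none of $\xi_1,\dots,\xi_r$.

Consider the permutation of the domain that fixes $V$ pointwise and applies a
$3$-cycle to the component $x_j$ of every auxiliary node. It preserves $\xi^p$
exactly when $\xi$ does not mention $f_j$. Since it preserves all the
arguments, it preserves the value $\eta^p$. Hence $\eta$ does not mention $f_j$
either.

Take $\lambda$ and $c$ with $\lambda(p_i)+c=p'_i$ for all $i\neq j$, and define
a bijection $\mu$ from $A(p)$ to $A(p')$ by
\[ \mu(g,x)=(\lambda(g)+c,\,x),\qquad
   \mu(g,\bar x,y)=(\lambda(g),\bar x,y). \]
For $i\neq j$ we have $\lambda(g+p_i)+c=\lambda(g)+p'_i$. So $\mu$ carries
$\xi^p$ to $\xi^{p'}$ for every name $\xi$ that does not mention $f_j$. This
applies to $\xi_1,\dots,\xi_r$ and to $\eta$. By isomorphism invariance,
$O^{p'}(\xi_1,\dots,\xi_r)=\eta$. This proves Claim~2.

\claimhead{3} There are $d<d'$ such that every $\BRA(\Ops)$-term in
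$f_0,\dots,f_k$ denotes functions with the same name in $A(p^d)$ and in
$A(p^{d'})$.

\claimproof{3}
By the choice of $N$, there are $d<d'$ for which each of $O_1,\dots,O_s$
induces the same map on names in both structures. By Claim~2, so do the other
members of $\Ops$. The symbol $f_i$ has the name $(f_i,\emptyset)$ in both
structures. Claim~3 follows by induction on terms.

\medskip
Fix such $d$ and $d'$, write $w_d=i_1\cdots i_m$, and let
\[
e=\id\cap\big((f_0^\smile\circ f_{i_1})\circ\dots\circ
              (f_0^\smile\circ f_{i_m})\big),
\qquad
t=\big(\id\cap(f_0\circ f_0^\smile)\big)\cup e .
\]
For $i\geq 1$, the relation $f_0^\smile\circ f_i$ in $A(p)$ consists of the
pairs $((g,x),(g+p_i,x'))$ with $g\in G$ and $x,x'\in[3]$. Hence $e$ is the
identity on $V$ if $\sigma(w_d,p)=0$, and is empty otherwise. It follows that
$t$ has the name $(\id,\id)$ in $A(p^d)$ and the name $(\id,\emptyset)$ in
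$A(p^{d'})$. By Claim~3, no $\BRA(\Ops)$-term agrees with $t$ on both
structures.

The term $t$ is function preserving because it always denotes a subidentity. It
denotes $\id$ whenever $f_0$ is total, so it is total-function preserving. It
is homomorphism safe because it uses only $\id,\circ,{^\smile},\cap,\cup$.
\end{proof}

If no member of $\Ops$ has arity above $k$, we can take $N=2$. Thus one
explicit term escapes all function-preserving operations of arity at most $k$
at once.

The next result strengthens \cite[Theorem~4.3]{BCMV24} in the same way. As in
that paper, we pass to total functions by adding a sink.

\begin{thm}\label{thm:total}
Let $k\geq 1$, and let $\Ops$ be a set of total-function-preserving operations,
all but finitely many of which have arity at most $k$. Then some $(k+1)$-ary
total-function-preserving \TRA-term is not term definable in $\BRA(\Ops)$, even
over finite structures of total functions.
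\end{thm}

\begin{proof}
For $O\in\Ops$, let $O'(A)=O(A_\bot)\cap\dom(A)^2$ if $A$ is a structure of
partial functions, and $O'(A)=\emptyset$ otherwise. Then $O'$ is a
function-preserving operation of the same arity as $O$. Take $d$, $d'$ and $e$
from the proof of Theorem~\ref{thm:main}, applied to the operations $O'$.

The sink is the only element of $A(p)_\bot$ fixed by all automorphisms, so
every invariant total function fixes it. By induction, the value of a
$\BRA(\Ops)$-term in $A(p)_\bot$ is obtained from the value of the
corresponding primed term in $A(p)$ by sending $\bot$, and every element where
that value is undefined, to $\bot$. By Claim~3, a $\BRA(\Ops)$-term therefore
fixes the normal nodes either in both of $A(p^d)_\bot$ and $A(p^{d'})_\bot$ or
in neither.

Now consider $e\sqcup(f_0\circ f_0)$. It is total-function preserving, since
$e$ is a subidentity. For $i\geq 1$, the relation $f_0^\smile\circ f_i$ has the
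same pairs starting in $V$ as it had before the sink was added. So the term
fixes the normal nodes of $A(p^d)_\bot$ and sends those of $A(p^{d'})_\bot$ to
$\bot$.
\end{proof}

\begin{cor}\label{cor:fragments}
Both in general and in the finite, none of the following fragments of \TRA is
generated by a subset of bounded arity. In particular, none is finitely
generated.
\begin{enumerate}
\item The function-preserving fragment.
\item The total-function-preserving fragment.
\item The homomorphism-safe function-preserving fragment.
\item The homomorphism-safe total-function-preserving fragment.
\end{enumerate}
\end{cor}

\begin{proof}
Items 1 and 3 follow from Theorem~\ref{thm:main}, and item~2 from
Theorem~\ref{thm:total}. For item~4, let $O$ be homomorphism safe and
total-function preserving, and let $A$ be a structure of partial functions. The
inclusion of $A$ in $A_\bot$ is a homomorphism, so $O(A)$ is contained in the
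function $O(A_\bot)$. Hence $O$ is function preserving, and
Theorem~\ref{thm:main} applies again.
\end{proof}

Item~4 answers \cite[Question~4.5]{BCMV24} in the negative.

\section{Unary terms are finitely generated in MSO, but not in FO}
\label{sec:unary}

Theorem~\ref{thm:main} gives counterexamples of every arity from two upwards.
For unary terms, the outcome depends on the logic in which the generators are
defined. In particular, the first item below shows that the binary
counterexample used for Theorem~\ref{thm:known} cannot be replaced by a unary
one.

\begin{thm}\label{thm:unary}
Both in general and in the finite:
\begin{enumerate}
\item There is a finite set $\Ops$ of \MSO-definable function-preserving
operations such that every unary function-preserving \TRA-term is term
definable in $\BRA(\Ops)$.
\item No finite set of \FO-definable function-preserving operations has this
property.
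\end{enumerate}
\end{thm}

\begin{proof}[Proof of item 1]
We assume for now that the input $f$ is a partial function. An equation between
iterates of $f$ asserts that both sides are defined. A \emph{path} is a
sequence $v,f(v),\dots,f^l(v)$ of distinct elements. Let $P_s(x)$ be the set of
those $f^i(x)$ with $0\leq i\leq s$ that are defined. It is the set of elements
of a path starting at $x$.

For a partial function $\rho$ and $v\in\dom(\rho)$, let $\seg_\rho(v)$ be the
least set that contains $v$ and is closed under applying $f$ to elements other
than $\rho(v)$. This set is \MSO-definable from $f$, $\rho$ and $v$. If
$v,\dots,f^l(v)$ is a path and $\rho(v)=f^l(v)$, then
$\seg_\rho(v)=P_l(v)$.

Let $\Ops$ contain $\circ,\antidom,\cap,\sqcup$ and the following operations,
each of which returns $\emptyset$ if some argument is not a partial function.
\begin{itemize}
\item For $1\leq c\leq 5$, $C_c(f,T)$ is the identity on the elements having at
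least $c$ preimages under $f$ in $\dom(T)$.
\item For $1\leq c\leq 3$, $K_c(f,T,\rho_1,\dots,\rho_c)$ is $\id$ if there are
$v_i\in\dom(\rho_i)$ such that the sets $\seg_{\rho_i}(v_i)$ are pairwise
disjoint and cover $\dom(T)$. Otherwise it is $\emptyset$.
\item $J(f,\rho,\rho')$ maps $x\in\dom(\rho)$ to $y$ if $y$ is the unique
element of $\dom(\rho')$ such that
$\seg_\rho(x)\cap\seg_{\rho'}(y)=\emptyset$.
\item $J'(f,\rho,\rho',g,h)$ maps $x\in\dom(\rho)$ to $y$ if $y$ is the unique
element of $\dom(\rho')$ such that
$\seg_\rho(x)\cap\seg_{\rho'}(y)=\emptyset$ and $g(x)=h(y)$.
\end{itemize}
All of these are \MSO-definable and function preserving.

A \emph{test} is a $\BRA(\Ops)$-term in $f$ that always denotes a subidentity.
We identify it with a set. Tests are closed under Boolean operations, under
images by $f$ (using $C_1$), and under preimages by $f$ (using
$\antidom\antidom(f\circ T)$). The set $\{x\mid f^i(x)=f^j(x)\}$ is the test
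$\antidom\antidom(f^i\cap f^j)$.

Call a condition on a pair $(x,y)$ \emph{simple} if, uniformly in the
structure, it is equivalent to a Boolean combination of tests on $x$, tests on
$y$, and equations $f^i(x)=f^j(y)$. Write $Y_s=P_s(x)\cup P_s(y)$.

\claimhead{1} For every test $T$ and every $s$, the condition
$T\subseteq Y_s$ is simple.

\claimproof{1}
The path $P_s(y)$ can leave $P_s(x)$ only from the last element of $P_s(x)$. So
$P_s(y)\setminus P_s(x)$ consists of at most two paths, and $Y_s$ is a disjoint
union of at most three paths, each with at most $s+1$ elements.

Let $\rho_{l,b}$ be $f^l$ restricted to those $v$ for which
$v,\dots,f^l(v)$ is a path with exactly $b$ elements in $T$. This is a
$\BRA(\Ops)$-term. Let $H_a$ be the union of the finitely many tests
\[ K_c(f,T,\rho_{l_1,b_1},\dots,\rho_{l_c,b_c})
   \qquad(c\leq 3,\quad l_i\leq s,\quad b_1+\dots+b_c=a). \]
If $x\in H_a$, then $|T|=a$. Conversely, if $T\subseteq Y_s$ and $|T|=a$, then
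$x\in H_a$. Hence $T\subseteq Y_s$ holds if and only if, for some
$a\leq 2s+2$, we have $x\in H_a$ and $|T\cap Y_s|=a$. The condition
$|T\cap Y_s|=a$ is simple, and Claim~1 follows.

\claimhead{2} Every \TRA-term in $f$ defines a simple condition.

\claimproof{2}
We use induction on the term, and only composition needs an argument. Passing
to disjunctive normal form, it suffices to treat
$\exists z\,(z\in U\wedge\gamma)$. Here $U$ is a test, and $\gamma$ is a Boolean
combination of equations $f^i(z)=f^j(x)$ and $f^i(z)=f^j(y)$ with $i,j\leq r$.
By splitting $U$, we may assume that there is an $m$ such that $P_r(z)$ is the
path $z,\dots,f^m(z)$ for every $z\in U$.

Define sets, depending on $x$ and $y$, by $U_0=U$ and
$U_{l+1}=f[U_l\setminus Y_r]$. Thus $U_l$ consists of the elements $f^l(z)$
such that $z\in U$ and none of $z,\dots,f^{l-1}(z)$ lies in $Y_r$. We show by
induction on $l$ that
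\begin{enumerate}
\item[(i)] outside $Y_{r+l}$, the set $U_l$ coincides with the test $f^l[U]$;
\item[(ii)] for all $i$, the conditions $f^i(x)\in U_l$ and $f^i(y)\in U_l$ are
simple.
\end{enumerate}
The case $l=0$ is clear. An element outside $Y_{r+l+1}$ has no preimage in
$Y_{r+l}$, which gives (i) for $l+1$. For (ii), let $v$ be $f^i(x)$ or
$f^i(y)$. Then $v\in U_{l+1}$ if and only if
\begin{itemize}
\item some preimage of $v$ in $Y_{r+l}$ lies in $U_l\setminus Y_r$, or
\item $v$ has more preimages in $f^l[U]$ than in $f^l[U]\cap Y_{r+l}$.
\end{itemize}
The first condition is simple by induction. A path contains at most two
preimages of $v$, so $Y_{r+l}$ contains at most four. The second condition is
therefore simple, using $C_1,\dots,C_5$.

We now distinguish two kinds of witness $z$. Suppose first that $P_r(z)$ meets
$Y_r$, let $j$ be least with $f^j(z)\in Y_r$, and say $f^j(z)=f^i(x)$ with
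$i\leq r$. (The case of $y$ is symmetric.) The equations of $\gamma$ that
involve $f^l(z)$ with $l<j$ are false. In the others, $f^l(z)$ can be replaced
by $f^{i+l-j}(x)$. So $\gamma$ reduces to a simple condition that depends only
on $i$ and $j$. Such a $z\in U$ exists if and only if $f^i(x)\in U_j$, which is
simple by~(ii).

Suppose next that $P_r(z)$ misses $Y_r$. Then all equations of $\gamma$ are
false. Such a $z\in U$ exists if and only if $U_m\setminus Y_r\neq\emptyset$.
By (i), this means that some element of $Y_{r+m}$ lies in $U_m\setminus Y_r$,
or that $f^m[U]\not\subseteq Y_{r+m}$. These conditions are simple by (ii) and
Claim~1. This proves Claim~2.

\medskip
Let $t$ be a unary function-preserving term, written as a simple condition with
exponents at most $r$. Partition the domain into finitely many tests, each of
which decides the tests occurring in this condition and all equations
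$f^i(v)=f^j(v)$ with $i,j\leq 2r$. Let $U$ and $V$ be parts of this partition.
There are $l,l'$ such that $P_r(x)$ is the path $x,\dots,f^l(x)$ for all
$x\in U$, and $P_r(y)$ is the path $y,\dots,f^{l'}(y)$ for all $y\in V$. A pair
in $U\times V$ is in one of the following positions.
\begin{itemize}
\item \emph{Far}: $P_r(x)\cap P_r(y)=\emptyset$.
\item \emph{Position $(i,j)$}, for $i\leq l$ and $j\leq l'$: the index $j$ is
least with $f^j(y)\in P_r(x)$, and $f^j(y)=f^i(x)$.
\end{itemize}
As in the proof of Claim~2, the position determines, together with $U$ and $V$,
whether the pair satisfies $t$. So $t$ is a finite union of relations, each
given by $U$, $V$ and a position. Each of them is contained in $t$, and hence
is a partial function. It is therefore defined by
\[
\begin{array}{ll}
J(f,\;U\circ f^l,\;V\circ f^{l'}) & \text{in the far position},\\
J'(f,\;U\circ f^l,\;V\circ f^{j-1},\;f^i,\;f^j)
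   & \text{in position $(i,j)$ with $j\geq 1$},\\
U\circ f^i\circ V & \text{in position $(i,0)$}.
\end{array}
\]
The preferential union of these terms defines $t$.

It remains to handle inputs that are not partial functions. For each basic
operation $o$ of \TRA, add to $\Ops$ an operation $o'(R,\bar S)$ that returns
$\emptyset$ if $R$ is a partial function and $o(\bar S)$ otherwise. Add also an
operation of $R,S,S'$ that returns $S$ if $R$ is a partial function and $S'$
otherwise. These are \FO-definable and function preserving. Replacing each $o$
in $t$ by $o'(f,\cdot)$ gives a term that is correct on the remaining inputs,
and the last operation combines it with the term obtained above.
\end{proof}

For item~2 we use Hanf's theorem in the form due to Fagin, Stockmeyer and Vardi
\cite{FSV95}. For every \FO-sentence and every degree bound, there are $r$ and
$m_0$ with the following property. Two finite structures within the degree
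bound agree on the sentence, provided that each isomorphism type of
$r$-neighbourhood occurs equally often in both, or at least $m_0$ times in
both.

\begin{proof}[Proof of item 2]
Let $\Ops$ be a finite set of \FO-definable operations that send injective
partial functions to partial functions. For $m\geq 2$, let $A_m$ be an
$f$-cycle of length $m$, and let $B_m$ be the disjoint union of two such
cycles. In both structures, the partial functions invariant under automorphisms
are exactly $\emptyset,f^0,\dots,f^{m-1}$. For $B_m$, this is because either
cycle can be rotated while the other stays fixed, and the two can be swapped.

Let $\phi(x,y)$ define an $n$-ary member of $\Ops$. Interpret its $n$
arguments, and one further symbol $S$, by entries of the above list, making the
same choices in $A_m$ and $B_m$. The two resulting structures have degree at
most $2(n+1)$, and for each radius all their elements have isomorphic
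neighbourhoods. So if $m$ is large enough, independently of the choices, they
agree on $\forall xy\,(\phi(x,y)\leftrightarrow S(x,y))$.

Fix an $m$ that is large enough for all of $\Ops$. By induction, every unary
$\BRA(\Ops)$-term denotes the same entry of the list in $A_m$ as in $B_m$.
However, the term
\[ \id\setminus\big(\top\circ-(f^0\cup\dots\cup f^{m-1})\circ\top\big) \]
denotes $\id$ in $A_m$ and $\emptyset$ in $B_m$. It is function preserving,
since it always denotes a subidentity.
\end{proof}

The last proof applies equally to injective-function-preserving operations, and
its counterexample is injective-function preserving. This gives the following.

\begin{cor}
Both in general and in the finite, the injective-function-preserving fragment
of \TRA is not finitely generated.
\end{cor}

By contrast, the \emph{local} injective-function-preserving operations are
finitely generated over structures of injective partial functions
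\cite[Theorem~5.5]{BCMV24}.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $n\leq k$, let $\Ops$ consist of the $n$-ary function-preserving \TRA-terms
themselves. If $n=1$, use Theorem~\ref{thm:unary}. If $n>\max(k,1)$, apply
Theorem~\ref{thm:main} with $n-1$ in place of $k$.
\end{proof}

\section{The forward function-preserving fragment is finitely generated in the
finite}\label{sec:forward}

Write $A_a$ for the substructure induced by the elements of $A$ that can be
reached from $a$ along directed edges. An operation $O$ is \emph{forward} over
a class $K$ if, for all $A\in K$ and $a,b\in\dom(A)$, we have $(a,b)\in O(A)$
exactly when $(a,b)\in O(A_a)$.

The next result is proved in \cite[Theorem~5.2]{BCMV24} for the class of all
structures of partial functions. That proof uses compactness to show that a
forward \FO-definable operation looks only a bounded distance ahead. This
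statement is false over the class of all finite structures
\cite[Proposition~5.4]{BCMV24}, and the finite version of the theorem was left
open.

\begin{thm}\label{thm:forward}
Let $K$ be the class of finite structures of partial functions, and let $O$ be
an \FO-definable operation of arity $n\geq 1$. The following are equivalent:
\begin{enumerate}
\item Over $K$, the operation $O$ is function preserving and forward.
\item Over $K$, the operation $O$ is term definable in
$\BRA(\circ,\antidom,\cap,\sqcup)$.
\end{enumerate}
\end{thm}

The following lemma takes the place of compactness. By an \emph{algebra} we
mean a finite non-empty set with total unary functions $f_1,\dots,f_n$.
Formulas about algebras use these as function symbols, and may use the
constants true and false.

\begin{lem}\label{lem:extension}
For every \FO-formula $\phi(\bar x)$ there is a quantifier-free formula
$\chi(\bar x)$ with the following property. Every algebra $A$ is a subalgebra
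of an algebra $B$ such that, for all tuples $\bar a$ in $A$,
\[ B\models\phi(\bar a)\quad\text{if and only if}\quad A\models\chi(\bar a). \]
\end{lem}

\begin{proof}
We will construct an extension that removes the innermost quantifier blocks of
$\phi$, and then iterate.

Fix $\ell\geq 1$. A \emph{gadget} is a set $T$ of at most $\ell$ elements,
together with maps $f_1,\dots,f_n\colon T\to T\uplus\{1,\dots,\ell\}$. The
numbers $1,\dots,\ell$ are its \emph{ports}. Let $S$ be the disjoint union of
$\ell+1$ copies of each of the finitely many gadgets (up to isomorphism), with
the ports shared. For an algebra $A$, let $A^+$ be the extension of $A$ with
domain $A\uplus(A^\ell\times S)$ in which
\[
f_i(\bar c,s)=
\begin{cases}
(\bar c,f_i(s)) & \text{if } f_i(s)\in S,\\
c_j & \text{if $f_i(s)$ is the port $j$.}
\end{cases}
\]
The elements of $A$ are \emph{old}, and the others are \emph{new}. Each set
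$\{\bar c\}\times S$ is a \emph{fibre}. All preimages of a new element lie in
its own fibre. An old element has the \emph{sort} ``old'' and is its own only
\emph{coordinate}. A new element $(\bar c,s)$ has sort $s$ and coordinates
$\bar c$.

Given a formula $\theta(\bar z)$ and an assignment $\tau$ of sorts to $\bar z$,
there is a formula $\theta^\tau$, independent of $A$, such that a tuple of
these sorts satisfies $\theta$ in $A^+$ exactly when its coordinates satisfy
$\theta^\tau$ in $A$. Indeed, a term applied to a variable of known sort yields
either a term applied to one of its coordinates, or an element of known sort in
the same fibre. So equations translate to quantifier-free formulas. Boolean
connectives are unchanged. A block $\exists\bar y$ becomes a finite
disjunction, over the sorts of $\bar y$, of single existential blocks over the
coordinates of $\bar y$.

\claimhead{1} Let $\theta(\bar z)=\exists\bar y\,\psi$ with $\psi$
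quantifier-free. If $\ell$ is large enough, then every $\theta^\tau$ is
equivalent over algebras to a quantifier-free formula.

\claimproof{1}
By naming subterms, write $\theta$ as a disjunction of existentially quantified
conjunctions of literals $u=v$, $u\neq v$ and $f_i(u)=v$, where $u,v$ are
variables. Let $\ell$ be at least the number of variables in each disjunct,
counting all of $\bar z$.

Let $\bar a$ in $A^+$ and $\bar b$ in $B^+$ be tuples of sorts $\tau$ whose
coordinates satisfy the same equations between terms of depth at most $\ell$.
There are only finitely many such equations. It therefore suffices to show that
$A^+\models\theta(\bar a)$ implies $B^+\models\theta(\bar b)$.

Choose a disjunct and a satisfying assignment in $A^+$, and let $Y$ be the set
of values of the variables. Then $|Y|\leq\ell$. An \emph{edge} is a pair
$(u,f_i(u))$, labelled by $i$, with both ends in $Y$. It suffices to find an
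injection $h\colon Y\to B^+$ with $h(\bar a)=\bar b$ that \emph{preserves
edges}, in the sense that $h(f_i(u))=f_i(h(u))$ for every edge.

Let $Y_0$ be the least subset of $Y$ that contains $\bar a$, contains every
element of $Y$ sharing a fibre with an entry of $\bar a$, and is closed under
following edges. Each new element of $Y_0$ lies in the fibre of an entry of
$\bar a$. Each old element of $Y_0$ is the value of a term of depth less than
$\ell$ at a coordinate of $\bar a$. Define $h$ on $Y_0$ by replacing the
coordinates of $\bar a$ with the corresponding coordinates of $\bar b$ in these
descriptions. Since the two tuples of coordinates satisfy the same equations of
depth at most $\ell$, this map is well defined and injective, and it preserves
the edges within $Y_0$.

Let $Y_1=Y\setminus Y_0$. No edge leads from $Y_0$ to $Y_1$. Moreover, an edge
from $Y_1$ to $Y_0$ ends in an old element, because all preimages in $Y$ of a
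new element of $Y_0$ belong to $Y_0$. List the old elements of $Y_0$ as
$e_1,\dots,e_m$, where $m\leq\ell$. Make $Y_1$ into a gadget as follows: keep
the edges within $Y_1$, redirect each edge ending in $e_j$ to the port $j$, and
make every remaining function value a loop.

Since $|Y_0|\leq\ell$, one of the $\ell+1$ copies of this gadget in $S$
contains the sort of no element of $h(Y_0)$. Let $\iota$ be the isomorphism
from $Y_1$ to that copy. Choose $\bar c\in B^\ell$ beginning with
$h(e_1),\dots,h(e_m)$, and put $h(u)=(\bar c,\iota(u))$ for $u\in Y_1$. Then
$h$ is injective and preserves all edges. This proves Claim~1.

\medskip
Say that quantifier-free formulas have \emph{block depth} $0$. A formula has
block depth at most $m+1$ if it is a Boolean combination of formulas
$\exists\bar y\,\psi$, where $\psi$ has block depth at most $m$ and $\bar y$
may be empty. Up to equivalence, every formula has finite block depth. We prove
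the lemma by induction on the block depth of $\phi$. For depth $0$, take
$\chi=\phi$ and $B=A$.

Let $\phi$ have block depth $m+1$. Choose $\ell$ so that Claim~1 applies to all
its subformulas $\exists\bar y\,\psi$ with $\psi$ quantifier-free. Translate
$\phi$, giving every free variable the sort ``old'', and replace the
translations of these subformulas by their quantifier-free equivalents. Each
remaining block becomes a disjunction of single blocks, so the result $\phi'$
has block depth at most $m$. For every algebra $C$ and all $\bar a$ in $C$,
\[ C^+\models\phi(\bar a)\quad\text{if and only if}\quad
   C\models\phi'(\bar a). \]
Take $\chi$ from the induction hypothesis for $\phi'$. Given $A$, let $C$ be
the extension that the induction hypothesis provides, and put $B=C^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Item~2 implies item~1 by induction on terms. For the converse, assume item~1.
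For an algebra $B$ and $z\in B$, let $B-z$ be the structure of partial
functions obtained by deleting $z$. By relativising quantifiers, we obtain a
formula $\phi(x,y,z)$ which says that $x,y\neq z$ and $(x,y)\in O(B-z)$. Let
$\chi(x,y,z)$ be given by Lemma~\ref{lem:extension}.

\claimhead{1} For $A\in K$ and $a,b\in\dom(A)$, we have $(a,b)\in O(A)$ if and
only if $A_\bot\models\chi(a,b,\bot)$.

\claimproof{1}
Let $B$ be the extension of $A_\bot$ given by the lemma. As $A_\bot$ is a
subalgebra of $B$, we have $(B-\bot)_a=A_a$. Since $O$ is forward,
$(a,b)\in O(A)$ is equivalent to $(a,b)\in O(B-\bot)$. The latter says that
$B\models\phi(a,b,\bot)$, and Claim~1 follows.

\medskip
Let $r$ bound the depth of the terms in $\chi$, and put $\ell=3(n+1)^r$.

\claimhead{2} If $A\in K$ and $(a,b)\in O(A)$, then $b$ can be reached from $a$
in fewer than $\ell$ steps.

\claimproof{2}
Let $Y$ be the set of values in $A_\bot$ of the terms of depth at most $r$ at
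$a$, $b$ and $\bot$. Then $|Y|\leq\ell$. Let $Y_0$ be the least subset of $Y$
that contains $a$ and $\bot$ and is closed under following edges within $Y$. It
suffices to show that $b\in Y_0$.

Suppose not. Extend $A_\bot$ by a fresh copy $u'$ of each
$u\in Y\setminus Y_0$. Put $f_i(u')=f_i(u)'$ if $f_i(u)\in Y\setminus Y_0$, and
$f_i(u')=f_i(u)$ otherwise. The result has the form $A'_\bot$ with $A'\in K$.
The map on $Y$ that fixes $Y_0$ pointwise and sends every other $u$ to $u'$ is
injective and preserves edges. Hence $(a,b',\bot)$ satisfies the same equations
of depth at most $r$ as $(a,b,\bot)$. Applying Claim~1 to $A$ and to $A'$ gives
$(a,b')\in O(A')$. But $b'$ cannot be reached from $a$, contradicting the
assumption that $O$ is forward. This proves Claim~2.

\medskip
We identify each word $w$ over $f_1,\dots,f_n$ with the corresponding
composition, the empty word standing for $\id$. For $A\in K$, let $T_w$ be the
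identity on those $a\in\dom(A)$ for which $A_\bot\models\chi(a,w(a),\bot)$. By
Claims 1 and 2,
\[ O(A)=\bigcup_{|w|<\ell}T_w\circ w . \]
Since every function fixes $\bot$, the condition defining $T_w$ is a Boolean
combination of equations $u(a)=\bot$ and $u(a)=v(a)$, for words $u$ and $v$.
The first is expressed by $\antidom u$. The second is expressed by the union of
the subidentities $\antidom\antidom(u\cap v)$ and
$(\antidom u)\cap(\antidom v)$. So $T_w$ is defined by a term in
$\circ,\antidom,\cap$ that does not depend on $A$. Finally, $O(A)$ is a partial
function, so the displayed union may be replaced by a preferential union.
\end{proof}

Function preservation was used only in the last sentence. The proof therefore
also shows that every \FO-definable operation of positive arity that is forward
over $K$ is term definable in $\BRA(\circ,\antidom,\cap,\cup)$ over $K$.

\section{Conclusion}

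The failure of finite generation for the function-preserving fragment of \TRA
does not depend on how the generators are defined. For each $n\geq 2$, the
$n$-ary terms require infinitely many function-preserving generators of arity
at least $n$. For unary terms, finitely many \MSO-definable generators suffice.
For forward operations, the known finite set of generators also works over
finite structures.

Some questions remain. Our negative result for injective functions concerns
\FO-definable generators only, and we have not determined whether finitely many
\GSO-definable injective-function-preserving operations suffice there. We have
also not addressed the questions in \cite{BCMV24} on the $\subseteq$-safe
fragment and on a semantic characterisation of function algebra.

\end{document}
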